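\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{Schr\"o\-din\-ger }

\begin{document}

\title{Inverse scattering with different thresholds: characterization of the data and completeness of SUSY transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a matrix function to be the open-channel scattering matrix of a local, smooth, rapidly decreasing potential, for $N$ coupled $s$ waves with different thresholds. Besides unitarity, symmetry and regularity, the number of bound states given by Levinson's formula must be non-negative. Whenever the lower channels decouple exactly from the upper ones, the same must hold for the upper block. There is no other condition. The bound-state energies can be prescribed freely, and for $N\ge2$ the solutions form an infinite-dimensional family. The potentials we construct are limits of closed-form potentials generated from zero by finite chains of two-fold supersymmetric (SUSY) transformations. Such chains therefore approximate the scattering matrix of every potential of the class.
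\end{abstract}

\section{Introduction}

This work starts from the eigenphase preserving transformations of Pupasov, Samsonov, Sparenberg and Baye \cite{PSSB}, which were designed as a step towards a complete SUSY inversion of coupled-channel scattering data. They were later applied to the neutron--proton system \cite{PSSB2} and extended to more channels \cite{PM}, always with equal thresholds. Our aim is to treat different thresholds, that is, inelastic scattering. The review \cite{BSPS} leaves this case open.

For equal thresholds, the scattering data were characterized by Agranovich and Marchenko, and they determine the potential \cite{AM,AW}. The Marchenko equation was extended to different thresholds by Cox (see \cite[section IX.4]{CS} and \cite{Kh} for references), and to the whole line in \cite{BSL}. Its kernel, however, contains closed-channel elements of the scattering matrix, which cannot be measured. Numerical schemes drop these elements \cite{Za} or model them from the behaviour near threshold \cite{Kh}. In the most recent work \cite{Kh}, the missing functions are counted and their determination is left as a question. To our knowledge, it has not been known which open-channel matrices come from a local potential.

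The SUSY approach meets an obstacle of its own. With different thresholds, transformations that conserve the boundary condition at the origin cannot couple a diagonal scattering matrix \cite{ACD}. Non-conservative transformations can \cite{SSFB,SSB}, and a single one reproduces the potentials of Cox \cite{Cox}. It was suggested in \cite{SSB} that their iteration should eventually solve the inverse problem.

In the present paper, we settle both questions for any number of $s$-wave channels with equal reduced masses and pairwise different thresholds. We determine the set of all open-channel scattering matrices of smooth, rapidly decreasing potentials, and we show that finite SUSY chains approximate each of them. Threshold resonances and embedded eigenvalues are not excluded. As a consequence, on a bounded energy range every unitary symmetric matrix with the correct threshold behaviour is reproduced exactly by a local potential.

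The main idea is to use the unobservable closed-channel amplitudes as free parameters. To each choice of them we attach a Fredholm operator, whose index is the Levinson number. A potential exists as soon as this operator is surjective, and we show that surjectivity can be reached unless the channels decouple exactly in a way that no potential allows. Two of our tools have a long history: the Marchenko equation read as a triangular factorization \cite{Fa}, and Levinson's theorem read as an index theorem \cite{KR,APRR}.

In section 2, we define the data and derive the necessary conditions. In section 3, we describe the SUSY chains and prove the main theorem. Section 4 contains two-channel examples, and the conclusion lists what remains open. Two asymptotic calculations are placed in the appendices.

\section{Multichannel scattering with different thresholds}

Consider the $N$-component radial \Sc equation $H\psi=E\psi$ on $r\ge0$, with $\psi(0)=0$ and
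\begin{equation}
H=H_0+V(r),\qquad H_0=-\frac{d^2}{dr^2}+\Delta,\qquad \Delta=\diag(\Delta_1,\dots,\Delta_N),
\end{equation}
where $\Delta_1<\dots<\Delta_N$. A function is called \emph{rapidly decreasing} if it is $C^\infty$ up to the boundary of its domain and all its derivatives decay faster than any power. Convergence of such functions refers to the corresponding Schwartz seminorms. By a \emph{potential} we always mean a real, symmetric, rapidly decreasing $V$. A bar, $\re$ and $\im$ act entrywise, and $e_1,\dots,e_N$ is the standard basis of $\C^N$.

Let $k=\diag(k_1,\dots,k_N)$, where $k_j=\sqrt{E-\Delta_j}$ and $\im k_j\ge0$. A real energy $E$ stands for $E+i0$. Let $P=P(E)$ be the projector on the open channels, those with $\Delta_j<E$. The scattering solution $\Psi$, the amplitude $t=PtP$ and the scattering matrix $S$ are defined by $\Psi(E,0)=0$ and
\begin{equation}\label{as}
\Psi(E,r\to\infty)=\bigl[\sin(kr)k^{-1/2}+e^{ikr}t\,k^{1/2}\bigr]P+o(1),\qquad S=P+2ik^{1/2}t\,k^{1/2}.
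\end{equation}
Thus $S$ acts on the open channels only. At a discrete set of exceptional energies it is defined by continuity. It is unitary and symmetric exactly when $\tau=t$ satisfies the optical theorem
\begin{equation}\label{opt}
\tau=\tau^T,\qquad \im\tau=\tau\,kP\,\bar\tau .
\end{equation}

\begin{defn}
A matrix function $S(E)$ on the open channels is \emph{admissible} if the following holds.
\begin{itemize}
\item[(i)] Between the thresholds and above $\Delta_N$, it is unitary, symmetric and $C^\infty$.
\item[(ii)] On both sides of each $\Delta_j$ one has $t=P\tau P$, where $\tau$ obeys \eqref{opt}, involves only the first $j$ channels, and has the form $\alpha(E)+k_j^{-1}\beta(E)$ with $\alpha,\beta$ of class $C^\infty$ near $\Delta_j$.
\item[(iii)] As $E\to\infty$, $t$ is a $C^\infty$ function of $E^{-1/2}$ up to the value $0$, with Taylor series $\sum_{n\ge2}t_n(i\sqrt E)^{-n}$ and real $t_n$.
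\end{itemize}
\end{defn}

Condition (ii) is Wigner's threshold law to all orders. It holds, for instance, for an effective-range parametrization $\tau=(\mathcal K(E)-ik)^{-1}$ of the first $j$ channels, with $\mathcal K$ smooth, real and symmetric and $\mathcal K-ik$ invertible at $\Delta_j$.

\begin{lemma}\label{l-adm}
The scattering matrix of any potential is admissible.
\end{lemma}

\begin{proof}
Write $V=w^2\tilde V$ with $w=(\|V\|+e^{-r})^{1/2}$, so that $\tilde V$ is bounded. The resolvent $G_0$ of $H_0$ has the diagonal kernel $\frac12\int_{|r-s|}^{r+s}e^{ikx}dx$. Hence $Q=wG_0w$ is Hilbert--Schmidt, and it is a $C^\infty$ function of each $k_j$ in the closed upper half-plane, holomorphic inside. Put $M=(1+\tilde VQ)^{-1}\tilde V$.

Fix a real $E_0$. Use the local variable $z=k_j$ if $E_0=\Delta_j$, and $z=E-E_0$ otherwise, so that $\im E\ge0$ corresponds to a sector. For small $z$, a Schur complement reduces the inversion of $1+\tilde VQ$ to that of a finite matrix $D(z)$. This matrix is smooth in the closed sector and holomorphic inside, and $D^{-1}$ is a block of $(1+\tilde VQ)^{-1}$. For $\im E>0$,
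\[
(1+\tilde VQ)^{-1}=1-\tilde Vw(H-E)^{-1}w=O(1/\im E).
\]
So $|\det D|$ is bounded below by a power of $|z|$ on the bisector, and the Taylor series of $\det D$ is not zero. Consequently $M$ exists for small $z\ne0$, and $z^pM$ is smooth in the closed sector for some $p$.

Choose a real $\varphi\in C^\infty(\R)$ equal to $x^{-1/2}\sin x^{1/2}$ for $x>0$ and to $0$ for $x<-1$. Put $y(E,r)=r\varphi\bigl((E-\Delta)r^2\bigr)$. In the open channels $y=k^{-1}\sin kr$, and $wy$ is an $L^2$-valued smooth function of real $E$. Define
\[
\tau=-\int_0^\infty (wy)^TM(wy)\,dr,\qquad \Psi=(y-G_0wMwy)k^{1/2}P .
\]
Then $\Psi$ is the scattering solution, with $t=P\tau P$. We have $M^T=M$ and $\im M=-M(\im Q)\bar M$, and $\im G_0$ has the kernel $y(r)kP\,y(s)$. This gives \eqref{opt}, both for $\tau$ and for each of its upper left blocks containing all open channels. In particular $S$ is unitary, hence bounded.

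On the two boundary rays of the sector, $z^p\tau$ is smooth and has the same Taylor series in $z$. If $E_0$ is not a threshold, $t$ is bounded near $E_0$ and is therefore smooth. This proves (i). If $E_0=\Delta_j$, the upper left $j\times j$ block of $\tau$ is $O(1/z)$ on the ray $E>\Delta_j$, so its Laurent series starts at $z^{-1}$ at worst. By Borel's lemma, its even and odd parts are the series of some $\alpha(E)$ and $k_j^{-1}\beta(E)$. The remainder is flat on both sides and can be included in $\alpha$. This proves (ii). Property (iii) is proved in appendix \ref{apA}.
\end{proof}

Let $S$ be admissible. In (ii), the boundedness of $S$ forces $\beta_{ab}(\Delta_j)=0$ unless $a=b=j$. Hence the entries $S_{ab}$ with $a,b<j$ are continuous at $\Delta_j$, the entries $S_{aj}$ with $a<j$ tend to zero, and $S_{jj}$ tends to the unimodular number $1+2i\beta_{jj}(\Delta_j)$. Below $\Delta_j$, \eqref{opt} shows that $\im\tau_{jj}$ is bounded, so $\beta_{jj}(\Delta_j)$ is imaginary. Therefore
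\[
S_{jj}(\Delta_j+0)=(-1)^{\eta_j},\qquad \eta_j\in\{0,1\},
\]
where $\eta_j=1$ signals a threshold resonance. Put
\begin{equation}\label{U}
\sigma(k)=\frac{k+i}{k-i},\qquad S_*=\diag\bigl(\sigma(k_j)^{\eta_j}\bigr)P,\qquad U=SS_*^\dagger+1-P .
\end{equation}
Then $U$ is a H\"older continuous loop $\R\cup\{\infty\}\to U(N)$ with $U(\infty)=1$.

For $0\le m<N$, we say that $S$ \emph{splits at} $m$ if $S_{ab}\equiv0$ whenever $a\le m<b$. Every $S$ splits at $0$. If $S$ splits at $m$, let $S^{(m)}$ and $U^{(m)}$ be the blocks of the channels above $m$, and let $-\nu_m$ be the winding number of $\det U^{(m)}$. Explicitly, let $\delta^{(m)}$ be the sum of the eigenphase shifts of $S^{(m)}$, chosen continuous between thresholds, and set $\Delta_{N+1}=\infty$. Then
\begin{equation}\label{nu}
\nu_m=\frac1\pi\sum_{j>m}\Bigl[\delta^{(m)}(\Delta_j+0)-\delta^{(m)}(\Delta_{j+1}-0)\Bigr]-\frac12\sum_{j>m}\eta_j .
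\end{equation}
For $m=0$ this is Levinson's expression for the number of bound states.

\begin{lemma}\label{l-nec}
If the scattering matrix of a potential splits at $m$, then $\nu_m\ge0$.
\end{lemma}

\begin{proof}
At a real non-threshold energy, there is a basis of solutions behaving as $e^{\pm ik_br}(e_b+o(1))$, with the corresponding behaviour of the derivatives \cite[chapter 3, section 8]{CL}. Denote them by $f_b^\pm$ when $b$ is open. When $b$ is closed, let both $f_b^+$ and $f_b^-$ denote the decaying one. In appendix \ref{apB} we construct a function $d(E)$, holomorphic outside $[\Delta_{m+1},\infty)$, continuous up to both sides of this cut and tending to $1$ at infinity, such that on the cut
\begin{equation}\label{minor}
d(E\pm i0)=\det\bigl[e_a^Tf_b^\pm(0)\bigr]_{a,b>m}.
\end{equation}
Let $b>m$ be open. Since $S$ splits, \eqref{as} gives, modulo decaying solutions,
\[
2i\Psi e_b=\sum_{a>m}f_a^+k_a^{-1/2}S_{ab}-f_b^-k_b^{-1/2}.
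\]
Setting $r=0$, we obtain $d(E-i0)=\det S^{(m)}\,d(E+i0)$, the determinant being taken over the open channels. Thus $\tilde d=d\prod_{j>m}(1+i/k_j)^{\eta_j}$ satisfies $\tilde d(E-i0)=\det U^{(m)}\,\tilde d(E+i0)$ on the whole real axis, thresholds excepted.

By scalar Riemann--Hilbert factorization \cite{Ga},
\[
\det U^{(m)}=\Bigl(\frac{E+i}{E-i}\Bigr)^{\nu_m}\frac{u_-}{u_+},
\]
where $u_\pm$ and $1/u_\pm$ are holomorphic in the upper and lower half-plane respectively, and continuous up to $\R\cup\{\infty\}$. The two functions $(E\pm i)^{\nu_m}\tilde d/u_\pm$ continue each other. Their singularities at the thresholds are $O(|E-\Delta_j|^{-1/2})$, hence removable. We obtain a non-zero entire function which is $O(|E|^{\nu_m})$, so $\nu_m\ge0$.
\end{proof}

\section{Inversion and two-fold SUSY transformations}

\subsection{Two-fold SUSY transformations}

Let $X=L^2(\R_+;\C^N)$. We call $F(r,s)$ a \emph{Marchenko kernel} if it is real and rapidly decreasing on $r,s\ge0$, if
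\begin{equation}\label{wave}
F(r,s)^T=F(s,r),\qquad -F_{rr}+\Delta F=-F_{ss}+F\Delta ,
\end{equation}
and if the operator $1+F$ is positive definite on $X$. The next lemma is classical for equal thresholds. We check that the thresholds do not affect it.

\begin{lemma}\label{l-mar}
For a Marchenko kernel $F$, the equation
\begin{equation}\label{mar}
A(r,s)+F(r,s)+\int_r^\infty A(r,x)F(x,s)\,dx=0,\qquad s\ge r\ge0,
\end{equation}
has a unique solution. It is rapidly decreasing and depends continuously on $F$. The matrix $V=-2\frac{d}{dr}A(r,r)$ is a potential. The operator
$(\W g)(r)=g(r)+\int_r^\infty A(r,s)g(s)ds$
is invertible on $X$ and satisfies $\W(1+F)\W^*=1$. Moreover, $H\W g=\W H_0g$ for smooth $g$ with bounded derivatives.
\end{lemma}

\begin{proof}
Shift the interval $(r,\infty)$ to $\R_+$. The compressions of $1+F$ then become a smooth family with uniformly bounded inverses, which tends rapidly to $1$ with all its $r$-derivatives. This gives $A(r,r+\cdot)$ and its $r$-derivatives in $L^2$, with rapid decay in $r$ and continuity in $F$. Equation \eqref{mar} then gives the pointwise bounds. The matrix
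$A(r,r)=-F(r,r)+F(r,\cdot)\,(1+F|_{(r,\infty)})^{-1}F(\cdot,r)$
is symmetric, hence so is $V$.

Two integrations by parts give
\[
(H\W-\W H_0)g=\int_r^\infty Z(r,s)g(s)\,ds,\qquad Z=-A_{rr}+(\Delta+V)A+A_{ss}-A\Delta .
\]
Applying $H$ to \eqref{mar} and using \eqref{wave}, we see that $Z$ solves the homogeneous equation, so $Z=0$. The Volterra operator $\W$ is invertible. By \eqref{mar}, $\W(1+F)-1$ has a kernel supported in $s\le r$. The same is then true of $\W(1+F)\W^*-1$, which is self-adjoint and therefore zero.
\end{proof}

Let now $u$ be a real decaying vector solution of $Hu=\mathcal Eu$, with $\mathcal E<\Delta_1$. Let $\epsilon=\pm1$, and suppose that $\omega(r)=\epsilon+\int_r^\infty u^Tu$ has no zero on $[0,\infty)$. The second-order operator
\begin{equation}\label{susy}
Lg=(H-\mathcal E)g-\omega^{-1}u\,(u^Tg'-u'^Tg)
\end{equation}
satisfies
\begin{equation}\label{susy2}
LH=\tilde HL,\qquad \tilde V=V+2\bigl(\omega^{-1}uu^T\bigr)' .
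\end{equation}
This is a two-fold SUSY transformation with coinciding factorization energies, of the type used in \cite{SB,Leeb}. We do not impose $u(0)=0$, so it is in general non-conservative. For decaying $g$ one has $Lg=\W_u(H-\mathcal E)g$, where $\W_u$ is the Volterra operator with kernel $-u(r)u(s)^T/\omega(r)$. This kernel solves \eqref{mar} for $F=\epsilon u(r)u(s)^T$.

\begin{lemma}\label{l-chain}
Let $F=\sum_{l=1}^p\epsilon_lu_l(r)u_l(s)^T$ be a Marchenko kernel, where $\epsilon_l=\pm1$, $u_l=e^{ik(\mathcal E_l)r}c_l$, $c_l\in\R^N$ and $\mathcal E_l<\Delta_1$. With $\mathbf u=(u_1,\dots,u_p)$, its potential is
\begin{equation}\label{closed}
V=2\frac{d}{dr}\Bigl\{\mathbf u(r)\Bigl[\diag(\epsilon_l)+\int_r^\infty\mathbf u^T\mathbf u\Bigr]^{-1}\mathbf u(r)^T\Bigr\}.
\end{equation}
It is obtained from zero by $p$ transformations \eqref{susy} with factorization energies $\mathcal E_l$, and every intermediate potential is regular.
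\end{lemma}

\begin{proof}
Formula \eqref{closed} follows by solving the degenerate equation \eqref{mar}. Place the terms with $\epsilon_l=1$ first. Each partial sum $F_l$ then satisfies $1+F_l\ge1$ or $1+F_l\ge1+F$, so it is a Marchenko kernel, with some operator $\W_l$. The function $u=\W_{l-1}u_l$ solves the $(l-1)$th equation at energy $\mathcal E_l$, and
\[
\W_{l-1}(1+F_l)\W_{l-1}^*=1+\epsilon_l\,u(r)u(s)^T
\]
is positive definite. Hence $\omega$ has no zero. The triangular factorization of $1+F_l$ is unique, so $\W_l=\W_u\W_{l-1}$. Comparing the kernels on the diagonal gives \eqref{susy2}.
\end{proof}

\subsection{Closed-channel amplitudes}

Let $S$ be admissible. We extend $t$ to a full $N\times N$ matrix $\tau$ obeying \eqref{opt} at all real non-threshold energies. For a closed channel $j$, put $\xi_j=Pk^{1/2}\tau e_j$. If $\tau$ is symmetric and $P\tau P=t$, then \eqref{opt} is equivalent to
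\begin{equation}\label{real}
\xi_j=S\bar\xi_j,\qquad \im\tau_{ab}=\xi_a^T\bar\xi_b\qquad(j,a,b\text{ closed}).
\end{equation}
The first equation is linear over $\R$ and makes $\xi_a^T\bar\xi_b$ real and symmetric. The second one then simply defines $\im\tau_{ab}$, and $\re\tau_{ab}$ is unconstrained. A similar description is given in \cite{Kh}.

Just below each $\Delta_j$, take $\xi_j$ and $\re\tau_{jj}$ from (ii) and multiply them by a smooth real cut-off equal to $1$ near $\Delta_j$. By (iii) and Borel's lemma, there are real symmetric smooth functions $\alpha,\beta$ of $1/E$, vanishing at $1/E=0$, such that $t-\alpha-(ik_1)^{-1}\beta$ is flat at $E=+\infty$. For large negative $E$, let $\tau$ be the real matrix $\alpha+(ik_1)^{-1}\beta$, again with a cut-off. Set all other free entries to zero.

We may further add to each $\xi_j$ any smooth $\zeta_j=S\bar\zeta_j$ with compact support in $(\Delta_1,\Delta_j)$, away from the thresholds. The matrices $\tau$ obtained in this way are called \emph{completions} of $S$. They are real for $E<\Delta_1$, and their $\xi_j$ are bounded. By a partition of unity,
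\begin{equation}\label{form}
\tau=\alpha_0+\sum_{j=1}^Nk_j^{-1}\alpha_j ,
\end{equation}
where the $\alpha_j$ are symmetric, smooth on the circle $\R\cup\{\infty\}$, and zero at $\infty$.

A completion defines the free solutions
\begin{equation}
\psi(E,r)=\bigl[\sin(kr)k^{-1/2}+e^{ikr}\tau k^{1/2}\bigr]P .
\end{equation}
Let $Y=\{h\in L^2(\R,dE;\C^N):h=Ph\}$, and define $T:X\to Y$ by
\[
(Tg)(E)=i\pi^{-1/2}\int_0^\infty\psi(E,r)^Tg(r)\,dr .
\]
Write $\hat g_a(k_a)=\int_0^\infty e^{ik_ar}g_a(r)dr$. These functions fill the Hardy space $\mathsf H^2$ of the upper half-plane. We write $\hat g(E)$ for the vector with these components. Then
\begin{equation}\label{T}
T=S\Phi_+-\Phi_-+B,\qquad Bg=i\pi^{-1/2}\sum_{j\ \rm closed}\xi_j\,\hat g_j(k_j),
\end{equation}
where $(\Phi_\pm g)_a=(4\pi k_a)^{-1/2}\hat g_a(\pm k_a)$ for open $a$. By Plancherel's theorem, $\Phi_+^*\Phi_++\Phi_-^*\Phi_-=1$. The operator $B$ is Hilbert--Schmidt, because $|k_j|^{-1}$ is locally integrable in $E$.

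\begin{lemma}\label{l-F}
One has $T^*T=1+F_\tau$, where $F_\tau$ is real, rapidly decreasing and satisfies \eqref{wave}.
\end{lemma}

\begin{proof}
Use \eqref{opt} and the identity $2iP\sin kr=e^{ikr}-\overline{e^{ikr}}$. They give
\[
\psi(E,r)\psi(E,s)^\dagger=Pk^{-1}\sin(kr)\sin(ks)+\im\bigl(e^{ikr}\tau e^{iks}\bigr).
\]
So $T^*T$ is a real operator, and for real $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{norm}
\|Tg\|^2=\|g\|^2+\frac1\pi\im\int_{\R}\hat g^T\tau\,\hat g\,dE .
\end{equation}
The energies below $\Delta_1$ could be included because the integrand is real there.

A smooth function on a circle has a smooth extension to the disc whose $\bar\partial$-derivative vanishes to infinite order on the circle \cite{Dy}. Apply this to the $\alpha_j$ in \eqref{form}, and keep the holomorphic factors $k_j^{-1}$. We obtain a symmetric extension $\tilde\tau$ to $\im E>0$ with
\[
\bar\partial\tilde\tau=O(\rho^p)\ \text{ for every }p,\qquad \rho=\frac{\im E}{1+|E|^2}.
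\]
The function $\hat g$ is holomorphic and decays faster than any power of $|E|$, and the singularities $k_j^{-1}$ are integrable. Stokes' formula therefore turns \eqref{norm} into $T^*T=1+F_\tau$, with
\begin{equation}\label{Ftau}
F_\tau(r,s)=\frac2\pi\re\iint_{\im E>0}e^{ikr}\,\bar\partial\tilde\tau(E)\,e^{iks}\,d^2E .
\end{equation}
Since $\im k_a\ge c\rho$ and $|k_a|\le C/\rho$, each Schwartz seminorm of $e^{i(k_ar+k_bs)}$ on $r,s\ge0$ is bounded by a power of $1/\rho$. Hence \eqref{Ftau} converges absolutely in every seminorm. The integrand satisfies \eqref{wave}, and so does $F_\tau$.
\end{proof}

To describe cokernels, we associate with $h\in Y$ the functions $v_a\in L^2(\R)$ given by
\begin{equation}\label{v}
v_a(k_a)=k_a^{1/2}(S\bar h)_a,\qquad v_a(-k_a)=-k_a^{1/2}\bar h_a\qquad(k_a>0).
\end{equation}
Then $\langle h,(S\Phi_+-\Phi_-)g\rangle=\pi^{-1/2}\sum_a\int_\R v_a\hat g_a\,dk$. This vanishes for all $g$ in channel $a$ if and only if $v_a\in\mathsf H^2$.

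\begin{lemma}\label{l-ind}
$T$ is a Fredholm operator of index $\nu_0$. If $S$ splits at $m$, the compression of $T$ to the channels above $m$ is Fredholm of index $\nu_m$.
\end{lemma}

\begin{proof}
We may drop the compact operator $B$, and the second claim is the first one for a block. Let $U$ be any continuous loop in $U(N)$ with $U(\infty)=1$ and $U=PUP+1-P$, as in \eqref{U}. Put $T_U=US_*\Phi_+-\Phi_-$. Then
\[
T_U^*T_U=1-\Phi_-^*US_*\Phi_+-(\Phi_-^*US_*\Phi_+)^* .
\]
For $U=1$, a residue calculation in each channel shows that $T_U^*T_U-1$ has finite rank. The $(a,b)$ entry of $(U-1)S_*$ is continuous and vanishes at $\max(\Delta_a,\Delta_b)$ and at $\infty$. It is thus a uniform limit of functions $\chi\in C_c^\infty$ supported above both thresholds. Each of these contributes a multiple of the kernel $\int\chi\,(k_ak_b)^{-1/2}e^{i(k_ar+k_bs)}dE$, which decays rapidly because the phase is non-stationary. So $T_U^*T_U-1$ is compact. Hence $T_U$ is semi-Fredholm, and its index is invariant under homotopies of $U$.

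The homotopy $U(E-x)$, $0\le x\le\Delta_N-\Delta_1$, preserves the constraints and leads to a loop equal to $1$ below $\Delta_N$. Loops in $U(N)$ are classified by the winding number of the determinant, so this loop can be deformed to $\diag(1,\dots,1,\sigma(k_N)^{2\nu_0})$. We are left with scalar operators whose scattering function is $\sigma^n$, with $n=\eta_j$ for $j<N$ and $n=2\nu_0+\eta_N$ for $j=N$.

The kernel of such an operator is given by $(k+i)^n\hat g(k)=(k-i)^n\hat g(-k)$. By Liouville's theorem, both sides equal a polynomial of degree less than $n$ with the parity of $n$. The kernel therefore has dimension $\lfloor n/2\rfloor$ for $n\ge0$, and is trivial otherwise. By \eqref{v}, the cokernel is given by $(k+i)^{-n}v(k)=-(k-i)^{-n}v(-k)$ with $v\in\mathsf H^2$. This leads to polynomials of degree less than $-n$ with the opposite parity. Their space has dimension $\lceil -n/2\rceil$ for $n\le0$, and is trivial otherwise. The scalar index is thus $\lfloor n/2\rfloor$, and the total is $\nu_0$.
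\end{proof}

The following lemma is the central step.

\begin{lemma}\label{l-onto}
Suppose that $\nu_m\ge0$ for every $m$ at which $S$ splits. Then $T$ is surjective for some completion.
\end{lemma}

\begin{proof}
Let $X_m\subset X$ and $Y_m\subset Y$ consist of the functions with components in the channels $1,\dots,m$ only. Consider the completions for which $\dim\ker T$ is minimal. If this minimum is zero, then $\nu_0\ge0$ makes $T$ surjective. Otherwise, let $m$ be the highest channel in which a kernel element of such a completion has a non-zero component. Fix a minimizing completion and $g^0\in\ker T\subset X_m$ with $g^0_m\ne0$. Since $T$ is Fredholm, $TX_m$ is closed.

\emph{Step 1: $TX_m$ contains every $h\in Y$ supported in $E\le\Delta_m$.}
Replace $\xi_m$ by $\xi_m+x\zeta$, where $\zeta=S\bar\zeta$ is an allowed addition and $x$ is real and small. The resulting operator $T_x$ is affine in $x$. By upper semicontinuity and minimality, $\dim\ker T_x$ is constant. The projector on $\ker T_x$ is therefore the Riesz projector of $T_x^*T_x$ around $0$, and it is differentiable in $x$. Applying it to $g^0$ gives $g^x\in\ker T_x$, and $g^x\in X_m$ by the choice of $m$. Differentiating $T_xg^x=0$ at $x=0$ yields
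\[
\zeta\,\hat g^0_m(k_m)\in TX_m .
\]
Any smooth $\phi=P\phi$ with compact support away from the thresholds is a complex combination of the two solutions $\phi+S\bar\phi$ and $i(\phi-S\bar\phi)$ of $\zeta=S\bar\zeta$. For $E<\Delta_m$, the function $\hat g^0_m(k_m)$ is analytic and has isolated zeros. So these products span a dense subspace of the functions supported in $E\le\Delta_m$, and the claim follows.

\emph{Step 2: if $h\perp TX_m$, then $h_a=(S\bar h)_a=0$ for all $a\le m$.}
By step 1, $h$ vanishes below $\Delta_m$. For $g\in X_m$, the term $Bg$ vanishes above $\Delta_m$. Hence $v_a\in\mathsf H^2$ for $a\le m$. If $a<m$, then $v_a$ vanishes on an interval around $0$, so $v_a=0$.

Above $\Delta_m$ we have $S\Phi_+g^0=\Phi_-g^0$. Multiply this on the left by $\bar h^T$. The channels below $m$ drop out because $v_a=0$, and those above $m$ because $g^0\in X_m$. What remains is
\[
v_m(k)\,\hat g^0_m(k)=-v_m(-k)\,\hat g^0_m(-k).
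\]
Thus $v_m\hat g^0_m$ belongs to the Hardy spaces $\mathsf H^1$ of both half-planes, and must vanish. As $\hat g_m^0\ne0$ almost everywhere, $v_m=0$.

In particular $TX_m\supset Y_m$. If $m=N$, the proof is finished. Assume $m<N$.

\emph{Step 3: $S$ splits at $m$.}
Let $a\le m<b$. Take $\chi\in C_c^\infty(\Delta_b,\infty)$ vanishing near the thresholds, and put $h_n=\chi e^{-inE}e_b$. The functions $\Phi_-^*h_n$ and $B^*h_n$ are orthogonal to $X_m$. The $a$th component of $T^*h_n$ is therefore a multiple of
\[
\int e^{-i(k_ar+nE)}\,k_a^{-1/2}\,\bar S_{ba}\,\chi\,dE=O\bigl((r+n)^{-2}\bigr).
\]
So the projection of $T^*h_n$ on $X_m$ tends to zero as $n\to\infty$. Because $TX_m$ is closed, the distance from $h_n$ to $(TX_m)^\perp$ tends to zero too. By step 2, $\|(S\bar h_n)_a\|\to0$. But this norm equals $\|\chi S_{ab}\|$ for every $n$. Hence $S_{ab}\equiv0$.

\emph{Step 4: $T$ is surjective.}
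By step 3 and \eqref{T}, $TX_m\subset Y_m$, so $TX_m=Y_m$. Let $T'$ be the compression of $T$ to the channels above $m$. If $T'g=0$, then $Tg=Tg'$ for some $g'\in X_m$. Then $g-g'\in\ker T\subset X_m$, so $g=0$. Thus $T'$ is injective. Its index $\nu_m$ is non-negative by hypothesis, so $T'$ is surjective, and so is $T$.
\end{proof}

\subsection{Main theorem}

We can now solve the inverse problem.

\begin{Th}\label{main}
Let $\Delta_1<\dots<\Delta_N$, and let $S(E)$ be a matrix function on the open channels.

\noindent{\bf A.} $S$ is the scattering matrix of a potential if and only if it is admissible and $\nu_m\ge0$ for every $m$ at which it splits. In particular, an admissible $S$ with $S_{1N}\not\equiv0$ is a scattering matrix if and only if $\nu_0\ge0$.

Assume these conditions. Choose distinct energies $E_n<\Delta_1$ and numbers $C_n>0$, for $n=1,\dots,\nu_0$.

\noindent{\bf B.} There is a potential $V$ with scattering matrix $S$ such that the $E_n$ are the only eigenvalues of $H$. They are simple, and their normalized eigenfunctions behave as $e^{-|k_1(E_n)|r}\bigl(C_ne_1+o(1)\bigr)$. The potential is given by \eqref{mar} with
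\begin{equation}\label{Ftot}
F(r,s)=F_\tau(r,s)+\sum_ne^{ik(E_n)r}c_nc_n^T\,e^{ik(E_n)s},
\end{equation}
for a suitable completion $\tau$ and suitable $c_n\in\R^N$.

\noindent{\bf C.} If $N\ge2$, the potentials with these properties include a family parametrized injectively by a ball in an infinite-dimensional space.

\noindent{\bf D.} Let $V$ be any of the potentials constructed in {\bf B} and {\bf C}, and let $I$ be an open interval below $\Delta_1$. Then $V$ is the limit of potentials \eqref{closed}, each obtained from zero by a finite chain of regular two-fold SUSY transformations with factorization energies in $I$. Their scattering matrices converge to $S$ uniformly outside any neighbourhood of the thresholds.
\end{Th}

\begin{proof}
{\bf A.} The conditions are necessary by lemmas \ref{l-adm} and \ref{l-nec}. Their sufficiency follows from part {\bf B}.

{\bf B.} Take the completion provided by lemma \ref{l-onto}. By lemma \ref{l-ind}, $\dim\ker T=\nu_0$. We first choose the $c_n$ so that the functionals $g\mapsto c_n^T\hat g(E_n)$ are independent on $\ker T$.

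Suppose that $c_1,\dots,c_{n-1}$ are chosen, and let $g\in\ker T$ be a non-zero element annihilated by the corresponding functionals. If $\hat g(E_n)=0$, then $\tilde g=(H_0-E_n)^{-1}g$ vanishes at the origin together with its derivative. Integration by parts shows that passing from $g$ to $\tilde g$ divides both $\hat g$ and $Tg$ by $E-E_n$. So $\tilde g$ is again in $\ker T$ and is annihilated by the same functionals. After finitely many such steps, $\hat g(E_n)\ne0$, and $c_n$ can be chosen.

Independence is the non-vanishing of a determinant which is linear in each $c_n$. We may therefore take the $c_n$ real, with non-zero first components, and then rescale these components to $C_n$. The operator
\[
\mathbf T:X\to Y\oplus\C^{\nu_0},\qquad \mathbf Tg=\bigl(Tg,\ (c_n^T\hat g(E_n))_n\bigr),
\]
is now bijective, and $\mathbf T^*\mathbf T=1+F$ with $F$ as in \eqref{Ftot}. So $F$ is a Marchenko kernel, and lemma \ref{l-mar} provides $V$ and $\W$. The functions
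\[
\Psi(E,r)=\W\psi(E,\cdot)(r),\qquad \Psi_n(r)=\bigl(\W e^{ik(E_n)\,\cdot}c_n\bigr)(r)
\]
solve the \Sc equation with the potential $V$ and have the required behaviour at infinity. It remains to prove that they vanish at the origin and that they form a complete set.

The operator $\mathcal U=\mathbf T\W^*$ is bijective and satisfies $\mathcal U^*\mathcal U=\W(1+F)\W^*=1$, so it is unitary. For compactly supported $g$,
\[
\mathcal Ug=\Bigl(i\pi^{-1/2}\!\int_0^\infty\Psi^Tg\,dr,\ \Bigl(\int_0^\infty\Psi_n^Tg\,dr\Bigr)_n\Bigr).
\]
Let $\hat E$ be multiplication by the energy on $Y\oplus\C^{\nu_0}$. Then $\mathcal U^{-1}\hat E\,\mathcal U$ is a self-adjoint extension of the differential operator $H$ defined on $C_c^\infty(0,\infty)$. The origin is a regular endpoint and infinity is in the limit-point case. So this extension is given by a condition $(g(0),g'(0))\in\Lambda$, where $\Lambda\subset\C^{2N}$ has dimension $N$. For smooth compactly supported $g$ obeying this condition, $\mathcal UHg=\hat E\,\mathcal Ug$ gives
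\begin{equation}\label{bc}
\Psi(E,0)^Tg'(0)=\Psi'(E,0)^Tg(0),
\end{equation}
and the same relation for $\Psi_n$. Since $\tau=O(1/E)$ as $E\to\infty$, we have $\Psi(E,0)=O(E^{-1/4})$ and $\Psi'(E,0)=E^{1/4}(1+o(1))$. Thus \eqref{bc} forces $g(0)=0$, and $\Lambda$ is the Dirichlet condition. Now $g'(0)$ is arbitrary, so \eqref{bc} gives $\Psi(E,0)=0$ and $\Psi_n(0)=0$.

Hence $\Psi$ is the scattering solution and the scattering matrix is $S$. Moreover, $\mathcal U$ diagonalizes $H$. The eigenvalues are therefore exactly the $E_n$, with normalized eigenfunctions $\Psi_n$.

{\bf C.} Keep the $c_n$ fixed. Add to $\xi_2$ any smooth $\zeta=S\bar\zeta$ supported in a fixed closed subinterval of $(\Delta_1,\Delta_2)$. If $\zeta$ is small in $L^2$, then $\mathbf T$ remains bijective, and part {\bf B} gives a potential with the same data.

Suppose that two choices give the same potential, with kernels $A$ and $A'$. For $E>\Delta_N$ the Jost solution is unique, so $\int_r^\infty(A-A')(r,s)e^{iks}ds=0$ for all such $E$. By uniqueness in $\mathsf H^2$, $A=A'$. For $\Delta_1<E<\Delta_2$, the difference $\W(\psi-\psi')$ is then a square-integrable solution vanishing at the origin. There are no embedded eigenvalues, so it is zero, and $\zeta=\zeta'$.

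{\bf D.} For a real symmetric matrix $\Gamma$, consider the kernels $e^{ik(E)r}\Gamma e^{ik(E)s}$. Let $\mathcal Z$ be their closed real span for $E\in I$, in the space of rapidly decreasing kernels. With values in the complexified space, each of them is a holomorphic function of $E\in\C\setminus[\Delta_1,\infty)$. A continuous functional vanishing on $\mathcal Z$ therefore vanishes on these kernels for all such $E$. By \eqref{Ftau} and \eqref{Ftot}, it vanishes on $F$. The Hahn--Banach theorem gives $F\in\mathcal Z$.

Diagonalizing the matrices $\Gamma$, we see that $F$ is a limit of finite sums of the form used in lemma \ref{l-chain}, with $\mathcal E_l\in I$. Those close to $F$ are Marchenko kernels. By lemma \ref{l-mar}, their kernels $A$ and their potentials converge to those of $F$.

For any Marchenko kernel, put $f=\W e^{ikr}$ and
\[
J(E)=f(E,0)=1+\int_0^\infty A(0,s)e^{iks}ds .
\]
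Where $J$ is invertible, the solution $(fJ^{-1}\bar J-\bar f)k^{-1/2}P$ vanishes at the origin. Comparison with \eqref{as} gives
\begin{equation}\label{SJ}
S=Pk^{1/2}J^{-1}\bar J\,k^{-1/2}P .
\end{equation}
For the limit potential, $J$ is invertible at each non-threshold $E>\Delta_1$. Indeed, if $Jc=0$, then conservation of flux gives $Pc=0$. So $fc$ is square integrable and must vanish by {\bf B}, whence $c=0$. Also, $J$ is continuous and tends to $1$ at infinity. The matrices $J$ of the approximants converge uniformly in $E$, and \eqref{SJ} completes the proof.
\end{proof}

\subsection{Data on a bounded energy range}

Measurements cover only a bounded range of energies, and there the inequalities disappear.

\begin{cor}
Let $E_{\max}>\Delta_N$, and let $S$ satisfy {\rm(i)} and {\rm(ii)} for $E\le E_{\max}$. Prescribe any finite number of distinct energies $E_n<\Delta_1$ and constants $C_n>0$. Then there is a potential with exactly these bound-state data whose scattering matrix equals $S$ for all $E\le E_{\max}$. It is a limit of finite SUSY chains as in part {\bf D}.
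\end{cor}

\begin{proof}
The unitary symmetric matrices form a connected manifold. We can therefore continue $S$ smoothly beyond $E_{\max}$ so that $S_{1N}\not\equiv0$ and $S=1$ for large $E$. Inserting loops $\diag(e^{i\theta},1,\dots,1)$ gives $\nu_0$ any desired value. Theorem \ref{main} then applies.
\end{proof}

\section{Examples}

Let $N=2$. If the inelastic element $S_{12}$ is non-zero at a single energy, then $\nu_0\ge0$ is the only restriction on an admissible $S$. To see what happens without inelasticity, take integers $p,q$ and
\begin{equation}\label{ex}
S=\diag\bigl(\sigma(k_1)^{2p},\sigma(k_2)^{2q}\bigr)P .
\end{equation}
This matrix is admissible, with $\nu_0=p+q$ and $\nu_1=q$. It comes from a potential if and only if $q\ge0$ and $p+q\ge0$.

For $(p,q)=(-1,1)$, the first phase shift rises by $\pi$, which no single-channel potential of our class can produce. Nevertheless a coupled potential produces it, without bound states and without inelastic scattering at any energy. The mirror case $(p,q)=(1,-1)$ has the same Levinson number but is impossible.

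Now rotate this impossible matrix by a mixing angle $\varepsilon(E)\in C_c^\infty(\Delta_2,\infty)$ that is not identically zero. As in \cite{PSSB}, the eigenphase shifts are preserved. The new matrix does not split, so it comes from a potential, however small $\varepsilon$ is.

Finally, let $p=q=0$, so that there is no scattering at all. Any real $\xi\in C_c^\infty(\Delta_1,\Delta_2)$ defines a completion with $\xi_2=\xi e_1$. With $\kappa=|k_2|$, its kernel has $F_{11}=0$ and
\[
F_{12}(r,s)=\frac1\pi\int\xi\,\frac{\sin k_1r}{\sqrt{k_1}}\,e^{-\kappa s}\,dE,\qquad
F_{22}(r,s)=\frac1\pi\int\xi^2e^{-\kappa(r+s)}\,dE .
\]
The operator $T$ is triangular with unitary diagonal blocks, hence bijective for every $\xi$. Each $\xi\ne0$ therefore gives a different non-zero potential which has no bound state and is transparent at all energies.

\section{Conclusion}

We have characterized the open-channel scattering matrices of $N$ coupled $s$ waves with different thresholds. The closed-channel amplitudes in the Marchenko kernel need not be known in order to reproduce the data. Once the inequalities $\nu_m\ge0$ hold, they can be chosen so that a potential exists, and varying them changes the potential without changing the data. Finite chains of non-conservative SUSY transformations approximate every scattering matrix of the class, which confirms in this setting the expectation expressed in \cite{SSB}.

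Several questions remain. Higher partial waves, Coulomb tails, unequal reduced masses and partly coinciding thresholds are not covered. We have not described all potentials with given data, nor estimated the length of the chain needed for a given accuracy. Lastly, our potentials decay faster than any power but not necessarily exponentially. For sufficiently fast exponential decay, analytic continuation fixes the closed-channel amplitudes, and it would be interesting to find the exact rate at which uniqueness is restored.

\appendix
\section{High-energy expansion}\label{apA}

We prove (iii) for a potential $V$. For $E=\lambda^2$ large, write the Jost solution as $f=h(\lambda,r)e^{ikr}$. With $\mu=i\lambda$,
\[
h''+2h'\,ik+h\Delta-\Delta h=Vh,\qquad ik=\mu\,(1+\Delta\mu^{-2})^{1/2}.
\]
Insert the formal series $h=1+\sum_{n\ge1}h_n(r)\mu^{-n}$. At each order, $h_{n+1}'$ is a real expression in the preceding coefficients. It is rapidly decreasing, because the constant term $1$ commutes with $\Delta$. Integration from infinity gives real, rapidly decreasing $h_n$.

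Truncate the series at order $p$. The resulting function solves the \Sc equation up to an error $R$. This error and each of its $\lambda$-derivatives are $O(\lambda^{-p}(1+r)^{-l})$ for every $l$. The difference $y$ between $f$ and the truncation satisfies
\[
y(r)=\int_r^\infty k^{-1}\sin k(s-r)\,\bigl[V(s)y(s)+R(s)\bigr]ds .
\]
The kernel is bounded, and differentiation in $\lambda$ only produces powers of $s-r$. By Gronwall's inequality and induction, $y$ and all its $\lambda$-derivatives obey the same bounds as $R$.

Since $p$ is arbitrary, $J=f(E,0)$ is a $C^\infty$ function of $1/\lambda$ up to $0$. Its Taylor series in $1/\mu$ is real and starts with $1$. The series of $\bar J$ follows by $\mu\to-\mu$. As in \eqref{SJ}, $t=(J^{-1}\bar J-1)(2ik)^{-1}$, which gives (iii).

\section{The Jost minor}\label{apB}

We construct the function $d$ of lemma \ref{l-nec}. The individual Jost solutions need not continue to complex energies, but the exterior product of the most rapidly decaying ones does. This device is familiar from higher-order scattering theory \cite{BDT}.

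Write the \Sc equation as $y'=(\mathcal M+\mathcal V(r))y$ for $y=(\psi,\psi')\in\C^{2N}$, where $\mathcal M(E)$ is the free part. Let $p=N-m$. Let $\mathcal M_p$ and $\mathcal V_p$ be the induced derivations of $\bigwedge^p\C^{2N}$, and put
\[
\Theta=\sum_{j>m}k_j,\qquad \Omega_0=\bigwedge_{j>m}(e_j,ik_je_j).
\]
The matrix $e^{-\mathcal Mx}$ is a direct sum of $2\times2$ blocks of determinant one. For $x\ge0$, the $j$th block has norm at most $C(1+x)e^{x\im k_j}$, locally uniformly in $E$. For every complex $E$ we have $0\le\im k_1\le\dots\le\im k_N$. Taking the product of the $p$ largest singular values, we obtain
\[
\bigl\|e^{(i\Theta-\mathcal M_p)x}\bigr\|\le C(1+x)^p .
\]
The Volterra equation
\[
\Omega(r)=\Omega_0-\int_r^\infty e^{(i\Theta-\mathcal M_p)(s-r)}\,\mathcal V_p(s)\,\Omega(s)\,ds
\]
can therefore be solved by iteration. The solution is holomorphic outside $[\Delta_{m+1},\infty)$ and continuous up to both sides of the cut. Let $d(E)$ be the coordinate of $\Omega(0)$ along $\bigwedge_{j>m}(e_j,0)$.

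For large $|E|$, use the variables $(\psi,|E|^{-1/2}\psi')$. The kernel is then uniformly bounded and $\mathcal V_p=O(|E|^{-1/2}\|V\|)$. Hence $d=1+O(|E|^{-1/2})$.

At a non-threshold point $E\pm i0$ of the cut, the function $e^{-i\Theta r}\bigwedge_{b>m}(f_b^\pm,f_b^{\pm\prime})$ solves the same differential equation as $\Omega$ and tends to $\Omega_0$. The kernel is bounded there, so this function also solves the Volterra equation and coincides with $\Omega$. This proves \eqref{minor}.

\end{document}
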